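\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{Lip_\omega}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}{\bf Lemma}

\begin{document}
\title[Closed ideals in weighted big Lipschitz algebras]{Closed ideals in weighted big Lipschitz algebras: a short proof of a theorem of Bouya and Zarrabi.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bouya and Zarrabi on the smallest closed ideal with prescribed hull and inner factor in a weighted big Lipschitz algebra of analytic functions.
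\end{abstract}

\maketitle

\section{\bf Introduction.}

Write $\cH^\infty$ for the algebra of bounded analytic functions in the unit disk $\D$, and $\cA(\D)$ for those which extend continuously to the unit circle $\T$. By the Beurling--Rudin theorem \cite{Rud}, a closed ideal of $\cA(\D)$ is determined by its boundary zeros and its inner factor. Descriptions of the same kind hold in several separable algebras of smooth analytic functions \cite{Bou,Kor,Mat,Shi}; an elementary approach to \cite{Mat} is given in \cite{BE}. In the big Lipschitz algebras these two data no longer determine the ideal, and one looks for the smallest closed ideal that has them.

Let $\omega\neq0$ be a {\it modulus of continuity}: it is continuous and nondecreasing on $[0,2]$, $\omega(0)=0$, and $\omega(t)/t$ is nonincreasing. For any function $u$, analytic or not, on a set $X\subseteq\overline\D$, put
$$\|u\|_{\omega,X}:=\sup_X|u|+\sup_{\substack{z,w\in X\\ z\neq w}}\frac{|u(z)-u(w)|}{\omega(|z-w|)},\qquad \|u\|_\omega:=\|u\|_{\omega,\T}.$$
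These norms are submultiplicative. The weighted big Lipschitz algebra is the Banach algebra
$$\cL:=\{f\in\cA(\D)\ :\ \|f\|_\omega<\infty\}.$$
Using $\|f\|_{\omega,\overline\D}$ instead gives the same algebra and an equivalent norm (Tamrazov \cite{Tam}).

The {\it hull} $\E_\cI$ of a closed ideal $\cI\subseteq\cL$ is the set of common zeros of $\cI$ on $\T$. Its {\it inner factor} $U_\cI$ is the greatest common divisor of the inner factors $U_f$ of the functions $f\in\cI\setminus\{0\}$. For a closed set $\E\subseteq\T$ and an inner function $U$, let $\E(\delta):=\{\xi\in\T: d(\xi,\E)\leq\delta\}$, with $d$ the Euclidean distance, and
$$\cJ_\omega(\E,U):=\big\{g\in\cL\ :\ g/U\in\cH^\infty\ \text{ and }\ \lim_{\delta\to0}\|g\|_{\omega,\E(\delta)}=0\big\}.$$
The last condition means that $g$ vanishes on $\E$ and that $|g(\xi)-g(\zeta)|/\omega(|\xi-\zeta|)\to0$ as $\xi,\zeta\in\T$ approach $\E$. It is void if $\E$ is empty.

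The inclusion $\cJ_\omega(\E_\cI,U_\cI)\subseteq\cI$ goes back to Hedenmalm \cite{Hed} for $\omega(t)=t$ and a one-point hull. For $\omega(t)=t^\alpha$, $0<\alpha\leq1$, Pedersen \cite{Ped} proved it for countable hulls, and Bouya and Zarrabi \cite{BZ1} for all hulls. The latter authors then considered the moduli with
\begin{equation}\label{cond}
\eta_\omega:=\inf_{0<t\leq1}\frac{\omega(t^2)}{\omega(t)}>0,
\end{equation}
such as $\log^{-\beta}(2e^\beta/t)$, $\beta>0$, and obtained the following result \cite[Theorem 1]{BZ2}.\footnote{Their work later appeared as \cite{BZ3}. All numbering and comparisons here refer to the preprint \cite{BZ2}; the full journal text was not available to us.}

\begin{thm}[Bouya--Zarrabi]\label{main}
Under condition \eqref{cond}, every closed ideal $\cI$ of $\cL$ contains $\cJ_\omega(\E_\cI,U_\cI)$.
\end{thm}

The proof in \cite{BZ2} follows Korenblum's method \cite{Kor}, as developed in \cite{Bou}. The Blaschke, singular and outer factors of a function of $\cI$ are treated one after another, through a succession of limits in norm. These limits require several approximation lemmas, and a factorization and convergence theorem for $\cJ_\omega(\E,1)$ \cite[Theorem 2]{BZ2} which rests on a refinement of an estimate of Shirokov.

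The proof below needs none of these results. The difficulty in Korenblum's method is where to cut a function of $\cI$. The cuts should be at zeros of the function $g$ to be approximated, so that the product with $g$ is Lipschitz. They should also lie outside the hull, so that the discarded factor can be cancelled. We obtain both at once by writing
$$g=\tfrac12g(1+\Theta)+\tfrac12g(1-\Theta),$$
where $\Theta$ is a singular inner function that winds infinitely often at both ends of each arc complementary to the hull. Each summand has zeros exactly where they are needed. We then cut the whole canonical factorization at these zeros, and a single approximation finishes the proof. Beyond the canonical factorization and elementary Gelfand theory, we use only Beurling's theorem on invariant subspaces.

We have not seen this splitting used for the problem before. The other devices have earlier sources. Restricting an outer function to a union of arcs is Korenblum's idea. The two cases in Lemma \ref{mult} are those of \cite{Bou} and \cite[Lemmas 2 and 6]{BZ2}, and the auxiliary ideal in Lemma \ref{cancel} occurs in \cite[Section 2]{Bou}. Lemma \ref{cut} adapts arguments from \cite[Lemmas 2 and 5]{BZ2}, and Lemma \ref{small} plays the role of \cite[Lemma 7]{BZ2}. All our lemmas are proved in full.

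Section \ref{s2} reduces Theorem \ref{main} to two propositions. Section \ref{s3} contains the basic multiplier estimate and its consequences, and the propositions are proved in Sections \ref{s4} and \ref{s5}. Condition \eqref{cond} is assumed throughout.

\section{\bf Proof of Theorem \ref{main}.}\label{s2}

Let $\E\subset\T$ be a nonempty closed set of measure zero and let $g\in\cL$. Call an open subset $V$ of $\T$ {\it admissible} if $\E\subseteq V$ and its boundary $\partial V$ in $\T$ is a nonempty finite set of zeros of $g$. We say that $g$ {\it isolates} $\E$ if every $\E(\delta)$, $\delta>0$, contains an admissible set.

\begin{prop}\label{split}
Let $\E$ be as above and let $U$ be inner. Every element of $\cJ_\omega(\E,U)$ is the sum of two elements of $\cJ_\omega(\E,U)$ that isolate $\E$.
\end{prop}

\begin{prop}\label{approx}
Let $\cI\neq\{0\}$ be a closed ideal of $\cL$ with $\E_\cI\neq\emptyset$. If $g\in\cJ_\omega(\E_\cI,U_\cI)$ isolates $\E_\cI$, then $g\in\cI$.
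\end{prop}

\subsection*{\it Proof of Theorem \ref{main}}
If $\cI=\{0\}$, then $\E_\cI=\T$ and there is nothing to prove. Otherwise $\E_\cI$ has measure zero. If it is nonempty, combine Propositions \ref{split} and \ref{approx}. If it is empty, apply Lemma \ref{cancel} below with $v=0$. \hfill\qed

\section{\bf Multiplier Lemmas.}\label{s3}

Let $K\subseteq\overline\D$ be compact and nonempty. For a $C^1$ function $k$ on $\T\setminus K$, with derivative $k'$ with respect to arc length, set
$$N_K(k):=\sup_{\xi\in\T\setminus K}\max\big\{|k(\xi)|,\ d(\xi,K)^2|k'(\xi)|\big\}.$$
We always give $k$ the value $0$ on $K\cap\T$.

\begin{lem}\label{mult}
Suppose that $N_K(k)<\infty$, that $X\subseteq\T$, and that $u:X\cup K\to\C$ vanishes on $K$. Then
$$\|uk\|_{\omega,X}\leq c\,N_K(k)\,\|u\|_{\omega,X\cup K},\qquad\text{where } c:=1+4/\eta_\omega.$$
\end{lem}

\begin{proof}
Let $M:=N_K(k)$, and let $L$ be the second supremum in $\|u\|_{\omega,X\cup K}$. Clearly $|uk|\leq M|u|$. For $\xi,\zeta\in X$ with $t:=|\xi-\zeta|>0$,
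$$|(uk)(\xi)-(uk)(\zeta)|\leq ML\,\omega(t)+|u(\xi)|\,|k(\xi)-k(\zeta)|.$$
It remains to bound the last term by $4\eta_\omega^{-1}ML\,\omega(t)$. We may assume $\xi\notin K$, so that $s:=d(\xi,K)/2\in(0,1]$. By \eqref{cond},
\begin{equation}\label{u}
|u(\xi)|\leq L\,\omega(2s)\leq2L\,\omega(s)\leq 2\eta_\omega^{-1}L\,\omega(s^2).
\end{equation}
If $t\leq s^2$, the shorter arc from $\xi$ to $\zeta$ has length at most $2t$ and stays at distance at least $s$ from $K$, so $|k(\xi)-k(\zeta)|\leq2Mt/s^2$. If $t>s^2$, we use $|k|\leq M$. In both cases the monotonicity of $\omega(t)$ and $\omega(t)/t$ gives
\begin{equation}\label{k}
|k(\xi)-k(\zeta)|\leq2M\min\{1,t/s^2\}\leq2M\,\omega(t)/\omega(s^2).
\end{equation}
Now multiply \eqref{u} by \eqref{k}.
\end{proof}

Our multipliers come from the canonical factorization, for which we refer to \cite[Chapter II]{Gar}. A function $F\in\cH^\infty$ with $0<\|F\|_\infty\leq1$ has the form
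\begin{equation}\label{canon}
F(z)=\lambda\prod_j b_{a_j}(z)\,\exp\Big\{-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big\},\qquad b_a(z):=\frac{|a|}{a}\,\frac{a-z}{1-\overline az},
\end{equation}
with $|\lambda|=1$ and $b_0(z):=z$. The finite positive measure $\nu$ is the sum of the singular measure of $U_F$ and of $\frac1{2\pi}\log(1/|F|)\,|d\zeta|$. Put
$$\sigma(F):=\overline{\{a_j\}}\cup\operatorname{supp}\nu,\qquad m(F):=2\sum_j(1-|a_j|)+2\nu(\T)<\infty.$$
Evaluating \eqref{canon} at $0$ shows that $m(F)\leq-2\log|F(0)|$. The function $F$ continues analytically across $\T\setminus\sigma(F)$, and all its factors are unimodular there. On this set,
\begin{equation}\label{der}
|F'(\xi)|\leq\sum_j\frac{1-|a_j|^2}{|\xi-a_j|^2}+\int_\T\frac{2\,d\nu(\zeta)}{|\xi-\zeta|^2}\leq\frac{m(F)}{d(\xi,\sigma(F))^2}.
\end{equation}
If $F(0)>0$, then $\lambda=1$, and on the same set
\begin{equation}\label{val}
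|F(\xi)-1|\leq\sum_j\frac{2(1-|a_j|)}{|\xi-a_j|}+\int_\T\frac{2\,d\nu(\zeta)}{|\xi-\zeta|}\leq\frac{m(F)}{d(\xi,\sigma(F))}.
\end{equation}
Here we used $|1-\prod w_j|\leq\sum|1-w_j|$ for $|w_j|=1$, the inequality $|1-e^{i\theta}|\leq|\theta|$, and the identity $1-b_a(z)=(1-|a|)(1+z\overline a/|a|)/(1-\overline az)$.

A function in $\cH^\infty$ is the Poisson integral of its boundary values. Hence it belongs to $\cL$ as soon as these agree almost everywhere with a function of finite norm $\|\cdot\|_\omega$. We use this without further mention.

The next lemma is the F-property, known for every modulus of continuity \cite[Chapter I]{Shi}. Under \eqref{cond} it follows directly from Lemma \ref{mult}.

\begin{lem}\label{div}
If $u\in\cL$, $U$ is inner and $u/U\in\cH^\infty$, then $u/U\in\cL$.
\end{lem}

\begin{proof}
We may assume that $U$ is not constant. At each point $w$ of $K:=\sigma(U)$ we have $\liminf_{z\to w}|U(z)|=0$ \cite[Section II.6]{Gar}, so $u$ vanishes on $K$. The boundary function of $u/U$ is $u\overline U$. By \eqref{der} and Lemma \ref{mult},
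\[\|u\overline U\|_\omega\leq c\,(1+m(U))\,\|u\|_{\omega,\overline\D}<\infty.\qedhere\]
\end{proof}

\noindent{\it Remark.} Tamrazov's theorem enters here only to give $|u(z)-u(\xi)|\leq C\omega(t)$ in \eqref{u}, for $z\in\D$, $\xi\in\T$ and $t=|z-\xi|$. Under \eqref{cond} this too is elementary. For $\zeta\in\T$ we have $\omega(|\zeta-\xi|)\leq\omega(\sqrt t)(1+|\zeta-\xi|^2/t)$, and the Poisson integral of $|\zeta-\xi|^2$ at $z$ is $2\operatorname{Re}(1-\overline\xi z)\leq2t$. So $C=3\eta_\omega^{-1}\|u\|_\omega$ will do.

\begin{lem}\label{cancel}
Let $\cI\neq\{0\}$ be a closed ideal of $\cL$, and let $u,v\in\cL$. If $u/U_\cI\in\cH^\infty$, $v$ has no zero on $\E_\cI$, and $uv\in\cI$, then $u\in\cI$.
\end{lem}

\begin{proof}
An element of $\cL$ without zeros in $\overline\D$ is invertible. Every character of $\cL$ is therefore contractive for the supremum norm. As the polynomials are uniformly dense in $\cL$, it is the evaluation at a point of $\overline\D$. Thus every proper ideal has a common zero in $\overline\D$.

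Consider the ideal $\{h\in\cL: uh\in\cI\}$. It contains $v$. By Lemma \ref{div} it also contains $f/U_\cI$ for every $f\in\cI$, because $u\cdot(f/U_\cI)=(u/U_\cI)f$. The functions $f/U_\cI$ have no common zero in $\D$, by the definition of $U_\cI$. Their common zeros on $\T$ form $\E_\cI$, where $v$ does not vanish. So this ideal contains $1$.
\end{proof}

\section{\bf Proof of Proposition \ref{split}.}\label{s4}

Let $g\in\cJ_\omega(\E,U)$. List the endpoints of the components of $\T\setminus\E$ as a finite or infinite sequence $e_1,e_2,\dots$, and define
$$\Theta(z):=\exp\Big\{-\sum_j2^{-j}\,\frac{e_j+z}{e_j-z}\Big\},\qquad g_\pm:=\tfrac12\,g\,(1\pm\Theta).$$
Then $g=g_++g_-$. By \eqref{der} we have $N_\E(\Theta)\leq2$, so Lemma \ref{mult} gives
$$\|g\Theta\|_{\omega,\E(\delta)}\leq2c\,\|g\|_{\omega,\E(\delta)},\qquad\delta>0.$$
Taking $\delta=2$, and then letting $\delta\to0$, we see that $g\Theta\in\cJ_\omega(\E,U)$. Hence $g_\pm\in\cJ_\omega(\E,U)$.

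On a component of $\T\setminus\E$ we have $\Theta(e^{it})=e^{i\theta(t)}$, where $\theta$ is real and
$$\theta'(t)=\sum_j\frac{2^{1-j}}{|e^{it}-e_j|^2}.$$
This positive function is not integrable at either end of the component, so $\theta$ increases from $-\infty$ to $+\infty$. Consequently the zeros of $g_+$ in the component accumulate at both of its ends.

Given $\delta>0$, take a nonempty finite family of components which includes all those of length greater than $\delta$. From each of them remove a closed subarc whose endpoints are zeros of $g_+$, leaving two end pieces of length at most $\delta$. What remains of $\T$ is admissible for $g_+$ and lies in $\E(\delta)$. So $g_+$ isolates $\E$, and the same argument applies to $g_-$. \hfill\qed

\section{\bf Proof of Proposition \ref{approx}.}\label{s5}

Fix $\cI$ and $g$ as in the proposition, and write $\E:=\E_\cI$ and $U:=U_\cI$. For $\Gamma\subseteq\T$, let $\Gamma^c:=\T\setminus\Gamma$ and let $\one_\Gamma$ be the indicator function of $\Gamma$. The set
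$$\mathcal F:=\{F=f/U\ :\ f\in\cI,\ \|F\|_\infty\leq1,\ F(0)>0\}$$
is contained in $\cL$ by Lemma \ref{div}.

\subsection{Technical Lemmas}

For $F\in\mathcal F$ and a nonempty Borel set $\Gamma\subseteq\T$, define $F_\Gamma$ by keeping in \eqref{canon} only the zeros with $a_j/|a_j|\in\Gamma$ and the restriction of $\nu$ to $\Gamma$. Since $|\xi-r\zeta|\geq\frac12|\xi-\zeta|$ for $\xi,\zeta\in\T$ and $0\leq r\leq1$, we have $d(\xi,\sigma(F_\Gamma))\geq\frac12d(\xi,\Gamma)$. Thus \eqref{der} and \eqref{val} give, for $\xi\in\T\setminus\overline\Gamma$,
\begin{equation}\label{FG}
|F_\Gamma(\xi)|=1,\qquad |F_\Gamma'(\xi)|\leq\frac{4\,m(F_\Gamma)}{d(\xi,\Gamma)^2},\qquad |F_\Gamma(\xi)-1|\leq\frac{2\,m(F_\Gamma)}{d(\xi,\Gamma)}.
\end{equation}

\begin{lem}\label{cut}
If $F\in\mathcal F$ and $V$ is admissible, then $gF_V\in\cI$.
\end{lem}

\begin{proof}
On $\T\setminus\partial V$ put $k:=F_V\one_{V^c}$ and $l:=F_{V^c}\one_V$. By \eqref{FG},
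\begin{equation}\label{kl}
N_{\partial V}(k),\ N_{\partial V}(l)\leq1+4\,m(F).
\end{equation}
We have $F=F_VF_{V^c}$, where the first factor is unimodular off $\overline V$ and the second is unimodular on $V$. Hence, almost everywhere on $\T$,
\begin{equation}\label{id}
F_V=k+F\,\overline l,\qquad F_{V^c}=l+F\,\overline k.
\end{equation}
Let $p(z):=\prod_{a\in\partial V}(z-a)$. Both $g$ and $p$ vanish on $\partial V$, so Lemma \ref{mult} and \eqref{id} show that $u:=gF_V$ and $v:=pF_{V^c}$ belong to $\cL$. Moreover $u/U\in\cH^\infty$, and $|v|=|p|>0$ on $V\supseteq\E$. Finally $uv=p\,(g/U)\,(UF)\in\cI$, by Lemma \ref{div}. Lemma \ref{cancel} now gives $u\in\cI$.
\end{proof}

\begin{lem}\label{small}
We have $\inf\{m(U_F): F\in\mathcal F\}=0$.
\end{lem}

\begin{proof}
Beurling's theorem \cite{Beu} states that a nonzero closed subspace of the Hardy space $H^2$ which is invariant under multiplication by $z$ equals $QH^2$ for an inner function $Q$. For the closure of $\{f/U: f\in\cI\}$, the definition of $U$ forces $Q$ to be constant. So there are $f_n\in\cI\setminus\{0\}$ with $F_n:=f_n/U\to1$ in $H^2$. The outer factor of $F_n$ has modulus at most $\|F_n\|_{H^2}$ at the origin, whence
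$$|U_{F_n}(0)|\geq|F_n(0)|/\|F_n\|_{H^2}\longrightarrow1.$$
Therefore $m(U_{F_n})\leq-2\log|U_{F_n}(0)|\to0$. For large $n$, a constant multiple of $F_n$ lies in $\mathcal F$.
\end{proof}

\subsection{Proof of Proposition \ref{approx}}

We first note that
\begin{equation}\label{ind}
\|g\one_V\|_\omega\leq\|g\|_{\omega,\E(\tau)}\qquad\text{for every admissible }V\subseteq\E(\tau).
\end{equation}
Only pairs $\xi\in V$, $\zeta\notin V$ need comment. The shorter closed arc joining them contains a point $a\in\partial V$. Then $|\xi-a|\leq|\xi-\zeta|$, and the increment of $g\one_V$ between $\zeta$ and $\xi$ is $g(\xi)-g(a)$. This proves \eqref{ind}, whose right-hand side tends to $0$ with $\tau$.

Let $0<\varepsilon<1$. We make three choices, in the following order.
\begin{enumerate}
\item By \eqref{ind}, choose an admissible set $W$ with $\|g\one_W\|_\omega\leq\varepsilon$. Put $\delta:=\frac12d(\E,W^c)\in(0,1]$.
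\item By Lemma \ref{small}, choose $F\in\mathcal F$ with $m(U_F)<\varepsilon\delta^2$.
\item Choose an admissible set $V\subseteq\E(\delta)$ such that
\begin{equation}\label{choice}
m(F_V)\leq\varepsilon\delta^2\qquad\text{and}\qquad(1+4\,m(F))\,\|F\|_\omega\,\|g\one_V\|_\omega\leq\varepsilon.
\end{equation}
\end{enumerate}
In the last step any admissible $V\subseteq\E(\tau)$ will do if $\tau$ is small enough. For the second inequality this follows from \eqref{ind}. For the first, observe that
$$m(F_V)\leq m(U_F)+\frac1\pi\int_{\E(\tau)}\log\frac1{|F(\zeta)|}\,|d\zeta|,$$
and that the integral tends to $0$ with $\tau$, since $\log|F|$ is integrable and $\E$ is closed of measure zero.

With $k$ and $l$ as in the proof of Lemma \ref{cut}, the first identity in \eqref{id} gives
\begin{equation}\label{three}
gF_V-g=g\cdot(k-1)\one_{W^c}\ +\ (g\one_W)\cdot(k-1)\ +\ F\cdot(g\one_V)\cdot\overline l.
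\end{equation}
On $W^c$ we have $k=F_V$ and $d(\cdot,V)\geq\delta$. As all distances are at most $2$, \eqref{FG} and \eqref{choice} yield
$$N_{\partial W}\big((k-1)\one_{W^c}\big)\leq16\,\varepsilon,\qquad N_{\partial V}(k-1)\leq\max\{2,\,4\,m(F_V)\}\leq4.$$
The function $g$ vanishes on $\partial W$, and $g\one_W$ and $g\one_V$ vanish on $\partial V$. We may thus apply Lemma \ref{mult}, with $X=\T$, to each term of \eqref{three}. Using \eqref{kl} and \eqref{choice} for the last term, we get
$$\|gF_V-g\|_\omega\leq c\,\big(16\,\|g\|_\omega+4+1\big)\,\varepsilon.$$
By Lemma \ref{cut}, $gF_V\in\cI$. Since $\varepsilon$ is arbitrary and $\cI$ is closed, $g\in\cI$. \hfill\qed

\end{document}
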